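# Affine Deligne–Lusztig varieties of finite Coxeter type for $\mathrm{GL}_n$, by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada classified the cocharacters $\lambda$ of $\mathrm{GL}_n$ of finite Coxeter type. He proved that for these $\lambda$ the basic affine Deligne–Lusztig variety $X_\lambda(b)$ is a disjoint union of products of a Drinfeld space and an affine space. We prove both results directly with lattices. The proof uses no Deligne–Lusztig reduction, no non-emptiness criterion and no structure theorem at Iwahori level.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $\varpi$ and residue field $\mathbb F_q$. Let $L$ be the completion of its maximal unramified extension, with valuation $v$, valuation ring $\mathcal O$, residue field $k$ and Frobenius $\sigma$. Put $K=\mathrm{GL}_n(\mathcal O)$, and let $I\subset K$ consist of the matrices that are lower triangular modulo $\varpi$. We assume $n\ge2$, the case $n=1$ being trivial. As in [S], all schemes are perfect.

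For $b\in \mathrm{GL}_n(L)$, a dominant $\lambda\in\mathbb Z^n$ and a monomial matrix $w$, put
$$X_\lambda(b)=\{gK: g^{-1}b\sigma(g)\in K\varpi^\lambda K\},\qquad X_w(b)=\{gI: g^{-1}b\sigma(g)\in IwI\}.$$
The elements of $S_n\varpi^\lambda S_n$ that have minimal length in their coset $S_nw$ are the $w=\varpi^\lambda u$ with $u$ in
$$U_\lambda=\{u\in S_n: u^{-1}(i)<u^{-1}(i+1)\text{ whenever }\lambda_i=\lambda_{i+1}\}.$$
With $\pi(gI)=gK$, there is the Ekedahl–Oort decomposition [GH2, Theorem 3.2.1]
$$X_\lambda(b)=\bigsqcup_{u\in U_\lambda}\pi\big(X_{\varpi^\lambda u}(b)\big).\tag{1}$$
Take $b$ basic with $v(\det b)=\sum\lambda_i$. Then $\lambda$ is *of finite Coxeter type* if the terms of (1) in which $u$ is a Coxeter element cover $X_\lambda(b)$.

### The theorems

Write $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. For $d\ge1$ put
$$\lambda^0_d=(d,0,\dots,0),\qquad \lambda^1_d=(d+1,0,\dots,0,-1).$$

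**Theorem A.** *A dominant $\lambda$ is of finite Coxeter type if and only if, modulo $\mathbb Z(1,\dots,1)$, one of $\lambda,\lambda^*$ equals $\lambda^0_d$ or $\lambda^1_d$ for some $d\ge1$.*

Fix $d\geq 1$ and put
$$m=\gcd(n,d),\qquad e=n/m,\qquad a=d/m,\qquad Q=q^e.$$
Let $\Pi$ be block diagonal with $m$ blocks $\left(\begin{smallmatrix}0&\varpi\\1_{e-1}&0\end{smallmatrix}\right)$, so that $\Pi^e=\varpi$. Put $b=\Pi^a$. Let $J$ be the $\sigma$-centralizer of $b$, and let $J_{\mathcal O}=J\cap K$.

Let $\Omega\subset\mathbb P^{m-1}$ be Drinfeld's space, the complement of the $\mathbb F_Q$-rational hyperplanes. It is the Deligne–Lusztig variety of a Coxeter element for $\mathrm{GL}_m$ over $\mathbb F_Q$ [DL, §2.2].

**Theorem B.** *Put $\delta=\frac12\big((n-1)(d-1)-(m-1)\big)$. There are isomorphisms of schemes*
$$X_{\lambda^0_d}(b)\cong\bigsqcup_{J/J_{\mathcal O}}\Omega\times\mathbb A^{\delta},\qquad 
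X_{\lambda^1_d}(b)\cong\bigsqcup_{j=1}^{n-1}\ \bigsqcup_{J/J_{\mathcal O}}\Omega\times\mathbb A^{\delta+n-1}.$$
*They are defined over $\mathbb F_q$, where Frobenius acts on the index set by $hJ_{\mathcal O}\mapsto\sigma(h)J_{\mathcal O}$. The same holds with $(\lambda,b)$ replaced by $(\lambda^*,{}^tb^{-1})$.*

These are Theorems 4.5 and 5.9 of [S]. In the notation there, $d=nr+\kappa$, $m=n'$, $e=n_0$ and $b=\varpi^rb_{sp}$.

Adding $(1,\dots,1)$ to $\lambda$ while multiplying $b$ by $\varpi$ changes nothing. Also, a basic element is determined up to $\sigma$-conjugacy by the valuation of its determinant. So the two theorems describe every non-empty basic $X_\lambda(b)$ of finite Coxeter type, which is [S, Theorem 1.2].

### Previous proofs

Shimada's proof of Theorem A uses the non-emptiness theorem of Görtz–He–Nie [GHN] and an emptiness criterion from [GHKR]. His proof of Theorem B starts from the Iwahori-level structure theorem of Chan–Ivanov [CI]. It transports that theorem by Deligne–Lusztig reduction [GH1] along explicit chains in the affine Weyl group. It then descends to the affine Grassmannian using a theorem on minimal length elements [GH2, HN].

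Later work treats the individual varieties $X_w(b)$ for much more general groups and elements. He–Nie–Yu [HNY] obtain iterated fibrations over classical Deligne–Lusztig varieties. Schremmer–Shimada–Yu [SSY] and Nie–Schremmer–Yu [NSY] obtain products. Shimada–Takamatsu [ST] show that $\pi$ is injective on the relevant $X_w(b)$. The paper [S2] describes closed affine Deligne–Lusztig varieties for a different list of cocharacters, which overlaps ours. All these structure theorems rest on Deligne–Lusztig reduction. I know of no earlier proof of Theorems A and B for all $n$ that avoids it.

### What is new

The theorems are Shimada's, and the contribution here is the proof. It has three new steps.

1. A short argument with a nilpotent operator finds all points of $X_{\lambda^1_d}(b)$ at once (Proposition 3). It replaces the emptiness criterion and all the reduction chains.
2. Two semicontinuous lengths with constant sum show that the $n-1$ families are open and closed (§4, Step 1). This replaces the use of minimal length elements.
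3. Explicit matrices exclude every other $\lambda$ (§5). They replace the non-emptiness theorem.

Several ideas are borrowed, and we prove everything we need about them. Reduced vectors, the hull $\Lambda(M)$ and the normal form adapt Viehmann's treatment of Dieudonné lattices of $a$-number one [V, §4]; see also [dJO]. Chan–Ivanov [CI] applied Viehmann's method to cyclic vectors. The lattices $M_j(x)$ below, their Coxeter elements, and several of the monomial matrices in §5 occur in [S].

Apart from the Dieudonné–Manin classification, we use only the disjointness in (1) and the foundational facts about the affine Grassmannian stated in §4. The disjointness is needed only for the "only if" part of Theorem A.

## 2. Cyclic vectors

Let $V=L^n$ and $\Phi=b\sigma$. Then $J$ is the group of linear automorphisms of $V$ that commute with $\Phi$. Put $\Lambda_t=\Pi^t\mathcal O^n$.

Identify $L^m$ with the span of the first basis vectors of the $m$ blocks, so that $V=\bigoplus_{t=0}^{e-1}\Pi^tL^m$. Every $y\in V$ has a unique expansion
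$$y=\sum_{t\gg-\infty}\Pi^t[y_t],\qquad y_t\in k^m,$$
where $[\ ]$ is the coordinatewise Teichmüller lift. Call $y_t$ the $t$-th *digit* of $y$. Let $\deg y$ be the least $t$ with $y_t\neq0$; the corresponding digit is the *leading digit*.

The $t$-th digit is a linear isomorphism $\Lambda_t/\Lambda_{t+1}\to k^m$. Adding $z\in\Lambda_t$ to any vector adds $z_t$ to its $t$-th digit and leaves its earlier digits unchanged.

A *monomial* is an operator $\varpi^s\Phi^i=\Pi^{es+ai}\sigma^i$ with $s\in\mathbb Z$ and $0\le i<n$. Its *degree* is $es+ai$. Since $\gcd(a,e)=1$, there are exactly $m$ monomials of each degree $t$. Their exponents are $i=i_t,i_t+e,\dots,i_t+(m-1)e$ for some $0\le i_t<e$, and we list them in this order.

Call $x\in V$ *cyclic* if $x,\Phi x,\dots,\Phi^{n-1}x$ is a basis of $V$. In that case put
$$\operatorname{vol}(x)=v\big(\det(x,\Phi x,\dots,\Phi^{n-1}x)\big).$$
Call $x$ *reduced* if $x\in\Lambda_0$ and the coordinates of $x_0$ are linearly independent over $\mathbb F_Q$. Finally, put
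$$C=\sum_{i=0}^{n-1}\lfloor ia/e\rfloor=\delta+m-1.$$
The second equality follows by pairing $i$ with $n-i$.

**Lemma 1.** *Let $x$ be reduced. Let $B_t(x)$ be the $m\times m$ matrix whose columns are the leading digits of the vectors $\mu x$, for $\mu$ a monomial of degree $t$.*

*(a) All leading principal minors of $B_t(x)$ are non-zero.*

*(b) Let $c_0,\dots,c_{n-1}\in L$ be not all zero. Then $\sum c_i\Phi^ix$ has degree $t=\min_i(e\,v(c_i)+ai)$. Its leading digit is a combination of the columns of $B_t(x)$ that belong to those monomials $\varpi^{v(c_i)}\Phi^i$ which have degree $t$.*

*(c) The vectors $\varpi^{-\lfloor ia/e\rfloor}\Phi^ix$, $0\le i<n$, form a basis of $\Lambda_0$. In particular $x$ is cyclic and $\operatorname{vol}(x)=C$.*

*Proof.* The matrix $B_t(x)$ is the Moore matrix $(\eta_\nu^{Q^{l-1}})_{\nu,l}$, where the coordinates $\eta_\nu$ of $\sigma^{i_t}(x_0)$ are independent over $\mathbb F_Q$. Suppose there is a relation among the columns of its upper left $r\times r$ block. It gives a non-zero polynomial $\sum_{l=1}^r\gamma_lT^{Q^{l-1}}$ that vanishes on the $\mathbb F_Q$-span of $\eta_1,\dots,\eta_r$. This span has $Q^r$ elements, which exceeds the degree. This proves (a).

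By (a), the leading digits of the terms of least degree in $\sum c_i\Phi^ix$ cannot cancel. This proves (b).

By (b), $x$ is cyclic, and $\sum c_i\Phi^ix\in\Lambda_0$ exactly when $v(c_i)\ge-\lfloor ia/e\rfloor$ for all $i$. This proves (c). ∎

**Lemma 2.** *(a) Every cyclic vector is a $J$-translate of a reduced vector.*

*(b) The group $J_{\mathcal O}$ preserves the set of reduced vectors.*

*(c) If $x$ is cyclic, then $\Phi^nx=\sum_{i<n}c_i\Phi^ix$ with all $c_i\in\varpi\mathcal O$ and $v(c_0)=d$.*

*Proof.* We use two kinds of elements of $J$. The first is the element $\Pi_1$ that acts as $\Pi$ on the first block and as the identity on the others.

For the second, choose $a'$ with $aa'\equiv1\pmod e$. For $A\in \mathrm{GL}_m(\mathbb F_Q)$ with entrywise Teichmüller lift $[A]$, define
$$\tilde A(\Pi^tz)=\Pi^t\sigma^{a't}([A])z\qquad(z\in L^m,\ t\in\mathbb Z).$$
Since $\sigma^e$ fixes $[A]$, this is well defined and commutes with $\Phi=\Pi^a\sigma$. It preserves every $\Lambda_t$ and acts on $\Lambda_0/\Lambda_1$ by $A$.

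Suppose that $x\in\Lambda_0$ is cyclic but not reduced. Choose $A$ such that the first coordinate of $Ax_0$ is zero. Then $\Pi_1^{-1}\tilde Ax$ lies in $\Lambda_0$ and has volume $\operatorname{vol}(x)-1$. Volumes of cyclic vectors in $\Lambda_0$ are non-negative, so repeating this step leads to a reduced vector. Any vector can be moved into $\Lambda_0$ by a power of $\varpi\in J$, so (a) follows.

The same process shows that a non-reduced cyclic vector in $\Lambda_0$ has volume greater than $C$. Since $J_{\mathcal O}$ preserves $\Lambda_0$ and volumes, (b) follows.

For (c) we may assume by (a) that $x$ is reduced. Since $\deg\Phi^nx=na$, Lemma 1(b) gives $e\,v(c_i)\ge(n-i)a>0$. The matrix of $\Phi$ in the basis $(\Phi^ix)$ is $\sigma$-conjugate to $b$ and has determinant $\pm c_0$. Hence $v(c_0)=v(\det b)=d$. ∎

## 3. The points

We identify $gK$ with the lattice $g\mathcal O^n$. For $x$ cyclic and $0\le j\le n$, put
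$$M_j(x)=\langle x,\ \Phi x,\ \dots,\ \Phi^{j-1}x,\ \varpi\Phi^jx,\ \dots,\ \varpi\Phi^{n-1}x\rangle_{\mathcal O}.$$
Thus $M_j(x)$ has the basis $\varpi^{\epsilon_i}\Phi^ix$, where $\epsilon_i=0$ for $i<j$ and $\epsilon_i=1$ for $i\ge j$. Let $X^j$ be the set of all $M_j(x)$ with $x$ cyclic. We write $\ell$ for the length of an $\mathcal O$-module.

**Proposition 3.** *On $k$-points,*
$$X_{\lambda^0_d}(b)=X^n,\qquad X_{\lambda^1_d}(b)=X^1\cup\dots\cup X^{n-1}.$$
*Moreover, $\lambda^0_d$ and $\lambda^1_d$ are of finite Coxeter type.*

*Proof.* **Every point has this form.** Let $M\in X_{\lambda^\epsilon_d}(b)$ with $\epsilon\in\{0,1\}$. The elementary divisors of $\Phi M$ relative to $M$ show that
$$\ell\big((M+\Phi M)/M\big)=\epsilon,\qquad (M+\Phi M)/\Phi M\text{ is generated by one element}.\tag{2}$$
Since $\Phi$ raises degrees, $N=\sum_{i\ge0}\Phi^iM$ is a lattice, and $\Phi$ is nilpotent on $\bar N=N/\varpi N$. We have $N=M+\Phi N$, so $N/\Phi N$ is a quotient of $(M+\Phi M)/\Phi M$. Therefore $H=\varpi N+\Phi N$ has colength one in $N$, and $M\not\subset H$.

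For $x\in N\setminus H$ we have $\bar N=kx+\Phi\bar N$. Iterate this, and use $\Phi^n\bar N=0$ and Nakayama's lemma. We obtain
$$x\text{ is cyclic and }N=M_n(x)\qquad\text{for every }x\in N\setminus H.\tag{3}$$
If $\epsilon=0$, then $M=N$ and we are done.

Let $\epsilon=1$, so that $M\ne N$. Let $\bar M$ be the image of $M$ in $\bar N$. It is not $\Phi$-stable, since otherwise $\bar M=\bar N$ and hence $M=N$. With (2), this gives
$$\dim\bar M<\dim(\bar M+\Phi\bar M)\le\dim\Phi\bar M+1.$$
So *$\Phi$ is injective on $\bar M$.*

Put $M^{(i)}=\{y: y,\Phi y,\dots,\Phi^iy\in M\}$. The semilinear map $\Phi^{i}\colon M^{(i-1)}\to(M+\Phi M)/M$ has kernel $M^{(i)}$. Hence $\ell(M^{(i-1)}/M^{(i)})\le1$.

We have $M^{(0)}\not\subset H$. On the other hand $M^{(n-1)}\subset H$, by (3) and $M\neq N$. Let $j$ be least with $M^{(j)}\subset H$, so that $1\le j\le n-1$. Choose $x\in M^{(j-1)}\setminus H$. The length bound forces
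$$M^{(j)}=M^{(j-1)}\cap H.$$
The right side contains $\varpi x$ and $\Phi M^{(j)}$. So $M^{(j)}$ is $\Phi$-stable, and by (3) it contains $\varpi N$.

On the image of $M^{(j)}$ in $\bar M$, the operator $\Phi$ is both injective and nilpotent. So this image is zero, and $M^{(j)}=\varpi N$. Thus $M/\varpi N$ has dimension at most $j$. It contains the independent vectors $x,\dots,\Phi^{j-1}x$, and therefore $M=M_j(x)$.

**Every $M_j(x)$ lies in a Coxeter term of (1).** Let $x$ be cyclic and $1\le j\le n$. Put $f_i=\varpi^{\epsilon_i}\Phi^ix$ and $\epsilon=\epsilon_{n-1}$. With the $c_i$ of Lemma 2(c),
$$\Phi f_i=\varpi^{\epsilon_i-\epsilon_{i+1}}f_{i+1}\quad(i<n-1),\qquad
\Phi f_{n-1}=\varpi^\epsilon c_0f_0+\sum_{i=0}^{n-2}\varpi^{\epsilon-\epsilon_i}c_{i+1}\Phi f_i.$$
Let $w$ be the monomial matrix that sends $f_i$ to $\Phi f_i$ for $i<n-1$, and $f_{n-1}$ to $\varpi^{d+\epsilon}f_0$. By Lemma 2(c), the matrix of $\Phi$ is $wg'$, where $g'\in K$ is diagonal modulo $\varpi$. Hence $g'\in I$ for every ordering of the basis.

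Use the ordering $f_0,\dots,f_{j-1},f_{n-1},f_{n-2},\dots,f_j$. Then $w=\varpi^{\lambda^\epsilon_d}u$, where, with $s_i=(i\ \ i{+}1)$,
$$u=\begin{cases}(1\ 2\ \cdots\ n)=s_1\cdots s_{n-1}&\text{if }j=n,\\ (1\ \cdots\ j\ \ n\ \ n{-}1\ \cdots\ j{+}1)=s_{n-1}\cdots s_{j+1}\,s_1\cdots s_j&\text{if }j<n.\end{cases}$$
The permutation $u^{-1}$ is increasing on $\{2,\dots,n\}$ in the first case, and on $\{2,\dots,n-1\}$ in the second. So $u$ is a Coxeter element in $U_{\lambda^\epsilon_d}$, and $M_j(x)\in\pi(X_w(b))\subset X_{\lambda^\epsilon_d}(b)$. ∎

## 4. Proof of Theorem B

For a perfect $k$-algebra $R$, let $W(R)$ be $R[[\varpi]]$ or the ring of $\mathcal O_F$-Witt vectors, according to the characteristic of $F$. The affine Grassmannian $\mathrm{Gr}$ parametrizes finite projective $W(R)$-lattices in $W(R)[1/\varpi]^n$. The operator $\Phi$ acts on it as an automorphism. We use the following standard facts; see [Z, §1] and [BS, §§3, 8, 9].

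* Each bounded piece $\{\varpi^s\Lambda_0\subset M\subset\varpi^{-s}\Lambda_0\}$ is the perfection of a projective scheme defined over $\mathbb F_q$. Inclusion of lattices is a closed condition, and the valuation of the determinant is locally constant.
* A universal homeomorphism of perfect schemes is an isomorphism. This applies to the perfection of any proper morphism of finite type $k$-schemes that is bijective on $k$-points.

Open sets, closed sets and morphisms may be tested on bounded pieces. Morphisms between our schemes are determined by their effect on $k$-points.

**Lemma 4.** *Let $S\subset\mathrm{Gr}$ be locally closed, and let $N_1,\dots,N_r\colon S\to\mathrm{Gr}$ be morphisms. The function $\ell\big((\sum N_i)/N_1\big)$ is lower semicontinuous on $S$. If it is constant, then $\sum N_i$ is a morphism $S\to \mathrm{Gr}$. The same holds for $\ell(N_1/\bigcap N_i)$ and $\bigcap N_i$.*

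*Proof.* We may assume that $S$ is bounded. Fix $l\geq 0$. Consider the pairs $(z,N)$ with $N\supset N_i(z)$ for all $i$ and $\ell(N/N_1(z))=l$. They form a bounded closed subscheme of $S\times\mathrm{Gr}$. Its image in $S$ is therefore closed, and this image is the locus where the function is at most $l$.

If the function is identically $l$, the projection to $S$ is bijective, hence an isomorphism. Its inverse gives the required morphism. For intersections, reverse the inclusions. ∎

### Step 1. The sets $X^j$ are open and closed

Define the $J$-equivariant hull
$$\Lambda(M)=\sum_{i=0}^{n-1}\varpi^{-\lfloor ia/e\rfloor}\Phi^iM.$$
The monomials occurring here have non-negative degree, so they map $\Lambda_0$ into itself. By Lemma 1(c), $\Lambda(M_j(x))=\Lambda_0$ for $x$ reduced and $j\ge1$. With Lemma 2(a), we get
$$\Lambda(M)\in J\Lambda_0,\qquad \ell(\Lambda(M)/M)=C+n-j\qquad(M\in X^j,\ 1\le j\le n).\tag{4}$$
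In particular $X^1,\dots,X^n$ are disjoint.

By Lemma 2(c), $\Phi$ acts on $M_n(x)/\varpi M_n(x)$ as the shift $x\mapsto\Phi x\mapsto\dots\mapsto\Phi^{n-1}x\mapsto0$. So for $1\le j<n$ and $0\le l<n$,
$$\bigcap_{i=0}^l\Phi^{-i}M_j(x)=M_{\max(j-l,0)}(x),\qquad \sum_{i=0}^{l}\Phi^iM_1(x)=M_{l+1}(x).\tag{5}$$
Hence $\ell\big(M/\bigcap_{i=0}^{n-1}\Phi^{-i}M\big)=j$ for $M\in X^j$ with $j<n$.

By this formula, (4) and Lemma 4, both $j$ and $-j$ are lower semicontinuous functions on $X_{\lambda_d^1}(b)$. So $X^1,\dots,X^{n-1}$ are open and closed in it.

Now take $l=j-1$ in (5) and apply Lemma 4. We obtain mutually inverse morphisms, and hence $J$-equivariant isomorphisms
$$X^1\xrightarrow{\ \sim\ }X^j,\qquad M_1(x)\mapsto M_j(x)\qquad(1\le j<n).\tag{6}$$
It remains to describe $X^j$ for $j\in\{1,n\}$. Fix such a $j$.

### Step 2. The decomposition over $J/J_{\mathcal O}$

By (4) and Lemma 4, $\Lambda\colon X^j\to\mathrm{Gr}$ is a morphism with values in $J\Lambda_0=J/J_{\mathcal O}$. Elements of $J$ commute with $\varpi^{-a}\Phi^e=\sigma^e$, so $J\Lambda_0\subset\mathrm{Gr}(\mathbb F_Q)$. Thus $\Lambda$ takes only finitely many values on each bounded piece. Its fibres are therefore open and closed:
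$$X^j=\bigsqcup_{h\in J/J_{\mathcal O}}hZ_j,\qquad Z_j=\{M\in X^j:\Lambda(M)=\Lambda_0\}.\tag{7}$$
By Lemma 2(a) and (b), $Z_j=\{M_j(x): x\text{ reduced}\}$.

### Step 3. Coordinates on $Z_j$

Call the monomial $\varpi^s\Phi^i$ *allowed* if $s\ge\epsilon_i$. Let $r_t$ be the number of allowed monomials of degree $t$. Within one degree, as $i$ increases, $s$ decreases and $\epsilon_i$ does not decrease. So the allowed monomials of degree $t$ are the *first* $r_t$ in our list.

We have $r_0=1$, and $r_t=m$ for large $t$. Counting the monomials of non-negative degree that are not allowed gives
$$\sum_{t\ge0}(m-r_t)=\sum_{i=0}^{n-1}\big(\lfloor ia/e\rfloor+\epsilon_i\big)=C+n-j.$$

Call a reduced vector $x$ *normal* if the first coordinate of $x_0$ is $1$ and, for every $t>0$, the first $r_t$ coordinates of $x_t$ vanish. The remaining coordinates of the digits identify the normal vectors with the points of
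$$P_j=\Omega\times\prod_{t>0}\mathbb A^{m-r_t}=\Omega\times\mathbb A^{\delta+n-j}.$$

**Claim.** *The map $P_j\to Z_j$, $x\mapsto M_j(x)$, is an isomorphism.*

*It is a morphism.* Let $R$ be the coordinate ring of $P_j$, and let $x\in W(R)^n$ be the universal normal vector. The determinant of the vectors $\varpi^{-\lfloor ia/e\rfloor}\Phi^ix\in W(R)^n$ is a unit at every $k$-point, by Lemma 1(c). It is therefore a unit, and the vectors $\varpi^{\epsilon_i}\Phi^ix$ form a basis of a $W(R)$-lattice.

*It is bijective.* Let $M=M_j(z)$ with $z$ reduced, and let $y\in M$ have degree $0$. By Lemma 1(b), $y_0$ is a non-zero multiple of $z_0$, so $y$ is reduced. Also $M_j(y)\subset M$, because $M_n(z)$ is $\Phi$-stable and $M_1(y)=\mathcal Oy+\varpi M_n(y)$. The lattices $M_j(y)$ and $M$ have the same colength in $\Lambda_0$, so $M_j(y)=M$. It therefore suffices to show that $M$ contains exactly one normal vector.

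For existence, choose $y\in M$ such that the first coordinate of $y_0$ is $1$, and start with $x=y$. For $t=1,2,\dots$ in turn, subtract from $x$ a combination
$$\sum_\mu[\zeta_\mu]\,\mu y\in M\cap\Lambda_t,$$
where $\mu$ runs over the allowed monomials of degree $t$. Choose the $\zeta_\mu\in k$ so that the first $r_t$ coordinates of $x_t$ become zero. This is a linear system whose matrix is the upper left $r_t\times r_t$ block of $B_t(y)$, which is invertible by Lemma 1(a). Earlier digits do not change, so the process converges to a normal vector in $M$.

For uniqueness, suppose that $x\ne x'$ are normal vectors in $M$, and put $t=\deg(x-x')\geq 0$. The leading digit of $x-x'$ is $x_t-x'_t$, whose first $r_t$ coordinates vanish. By Lemma 1(b), this digit is a combination of the first $r_t$ columns of $B_t(z)$. By Lemma 1(a) it is zero, a contradiction.

*The inverse is a morphism.* Let $\operatorname{Spec}R\subset Z_j$ be an affine open subset, with universal lattice $\mathcal M\subset W(R)^n$. Consider the map $\mathcal M\to R$ that sends $y$ to the first coordinate of $y_0$. Its image is an ideal that vanishes at no $k$-point, so some $y\in\mathcal M$ maps to $1$.

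The leading principal minors of $B_t(y)$ vanish at no $k$-point, so they are units in $R$. Hence the elimination above can be carried out over $R$. It gives a morphism $\operatorname{Spec}R\to P_j$ that sends each lattice to its normal vector. These morphisms glue to the inverse, and the Claim is proved.

Proposition 3, (6), (7) and the Claim give the two isomorphisms of Theorem B over $k$. Both are given by the formula
$$(j,h,x)\longmapsto hM_j(x).\tag{8}$$
Here $h$ runs over representatives of $J/J_{\mathcal O}$. We take $x\in P_n$ if $j=n$, and $x\in P_1$ if $j<n$.

### Step 4. Rationality and duality

Since $b\in\mathrm{GL}_n(F)$, the maps $x\mapsto M_j(x)$ are defined over $\mathbb F_q$. So (8) is defined over $\mathbb F_Q$. It descends to $\mathbb F_q$ if the set of representatives $h$ is $\sigma$-stable.

Hermite normal forms provide such a set. We have $J=\mathrm{GL}_m(D)$ and $J_{\mathcal O}=\mathrm{GL}_m(\mathcal O_D)$, where $D$ is the division algebra of endomorphisms of one block that commute with $\Phi$. Its elements are uniquely of the form $\sum_t\Pi^t\tilde\zeta_t$ with $\zeta_t\in\mathbb F_Q$. Here $\Pi$ is restricted to one block, and $\tilde\zeta$ is given by the formula in the proof of Lemma 2 with $m=1$.

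By column operations, each coset in $J/J_{\mathcal O}$ has a unique upper triangular representative with diagonal entries $\Pi^{t_1},\dots,\Pi^{t_m}$ whose other entries in row $\nu$ have the form $\sum_{t<t_\nu}\Pi^t\tilde\zeta_t$. The Frobenius $\sigma$ fixes $\Pi$ and sends $\tilde\zeta$ to $\widetilde{\zeta^q}$. So it preserves this set of representatives.

Finally, $g\mapsto{}^tg^{-1}$ induces an $\mathbb F_q$-isomorphism $X_\lambda(b)\cong X_{\lambda^*}({}^tb^{-1})$. It also identifies the corresponding pairs $(J,J_{\mathcal O})$. This completes the proof of Theorem B. ∎

In equal characteristic, (8) is a morphism already before perfection, and it is then a universal homeomorphism.

## 5. Proof of Theorem A

Let $w_0$ be the order-reversing permutation. The automorphism $g\mapsto w_0\,{}^tg^{-1}w_0$ preserves $K$, $I$ and the set of basic elements. It sends $\varpi^\lambda$ to $\varpi^{\lambda^*}$, $s_i$ to $s_{n-i}$ and $U_\lambda$ to $U_{\lambda^*}$. So being of finite Coxeter type is invariant under $\lambda\mapsto\lambda^*$, as well as under central translation. The "if" part now follows from Proposition 3.

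For the converse, call $u\in U_\lambda$ a *witness* if $u$ is not a Coxeter element and $I\varpi^\lambda u$ contains some $g\in\mathrm{GL}_n(F)$ with a positive power in $\varpi^{\mathbb Z}$. Such a $g$ is basic, satisfies $v(\det g)=\sum\lambda_i$, and the identity coset lies in $X_{\varpi^\lambda u}(g)$. By the disjointness in (1), a witness shows that $\lambda$ is not of finite Coxeter type.

If $\lambda$ has the same average on all cycles of $u$, we may take $g=\varpi^\lambda u$. This applies in particular when $u$ is an $n$-cycle. Recall also that a Coxeter element is an $n$-cycle. Since it involves $s_i$ only once, it moves exactly one element out of $\{1,\dots,i\}$, and so does its inverse.

If $\lambda$ is central, then $u=1$ is a witness. For $n=2$, every other $\lambda$ is on the list. So let $n\ge3$ and let $\lambda$ be non-central.

**Case 1: $\lambda_i>\lambda_{i+1}$ for some $2\le i\le n-2$.** Suppose first that $n\ge5$. By duality we may assume $i\le n-3$. Take for $u^{-1}$ the $n$-cycle
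$$(1\ \ 2\ \cdots\ i{-}1\ \ \ i{+}2\ \ \ i\ \ \ n\ \ \ n{-}1\ \cdots\ i{+}3\ \ \ i{+}1).$$
Its successive values are
$$2,\dots,i-1,\ i+2,\ n\quad\text{on }\{1,\dots,i\},$$
$$1,\ i,\ i+1,\ i+3,\dots,n-1\quad\text{on }\{i+1,\dots,n\},$$
where the ranges $2,\dots,i-1$ and $i+3,\dots,n-1$ may be empty. Both lists are increasing, so $u\in U_\lambda$. Two elements leave $\{1,\dots,i\}$, so $u$ is a witness.

Now let $n=4$. If $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$, take $u=(1\,3)(2\,4)$. Otherwise we may assume by duality that $\lambda_1>\lambda_2>\lambda_3$, and we take $u^{-1}=(1\,4\,2\,3)$. In both cases $u\in U_\lambda$, the cycle averages agree, and two elements leave $\{1,2\}$. So $u$ is a witness.

**Case 2: $\lambda_2=\dots=\lambda_{n-1}$.** By translation and duality, we may assume that
$$\lambda=(\alpha,0,\dots,0,-\beta),\qquad \alpha\ge\beta\ge0,\quad \alpha>0.$$
If $\alpha=\beta$, then $u=(1\ n)$ is a witness. If $\alpha>\beta$ and $\beta\le1$, then $\lambda=\lambda^\beta_{\alpha-\beta}$ is on the list.

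There remains the case $\alpha>\beta\ge2$. We show that $u=(1\ n)\in U_\lambda$ is again a witness. In the algebra $F[T]/(T^n-\varpi^{\alpha-\beta})$, put
$$f_1=\varpi^{-1}(T-1)^{n-2},\qquad f_i=(T-1)^{i-2}\ \ (1<i<n),\qquad f_n=\varpi^{\beta-1}T^{n-1}(T-1)^{n-2}.$$
Let $E$ be the $\mathcal O_F$-span of $1,T,\dots,T^{n-2}$. It is also the span of $\varpi f_1,f_2,\dots,f_{n-1}$. We have
$$f_n\in\varpi^{\beta-1}\big((-1)^nT^{n-1}+E\big),\qquad \varpi^\beta Tf_1\in\varpi^{\beta-1}\big(T^{n-1}+E\big).$$
In particular $f_1,\dots,f_n$ is a basis of the algebra. Let $g$ be the matrix of multiplication by $T$ in this basis. Then $g^n=\varpi^{\alpha-\beta}$, and $g'=g(\varpi^\lambda u)^{-1}$ satisfies
$$\begin{aligned}
g'f_1&=\varpi^{-\alpha}Tf_n=f_1,\\
g'f_i&=Tf_i=f_i+f_{i+1}\qquad(1<i<n-1),\\
g'f_{n-1}&=Tf_{n-1}=f_{n-1}+\varpi f_1,\\
g'f_n&=\varpi^\beta Tf_1\in(-1)^nf_n+\varpi^{\beta-1}E.
\end{aligned}$$
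Since $\beta\ge2$, these formulas show that $g'\in I$. So $g\in I\varpi^\lambda u$, and $u$ is a witness. ∎
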